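# A one-page proof of the Hoffman–McCuan theorem on helicoidal minimal ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman and McCuan proved that a minimal end with helicoid-type Weierstrass data that contains a vertical and a horizontal ray is eventually embedded and asymptotic to a helicoid. We deduce both conclusions from one inequality, integrated once along horizontal lines. The proof uses no curvature computation and no period analysis. It does not need the horizontal ray, and it gives a rate of convergence.

## 1. Introduction

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. A minimal annular end $E$ that is conformally a punctured disk is a conformal minimal immersion $X=(P,x_3)$ of $\{0<|w|\le 1\}$. A *sub-end* is its restriction to a punctured neighbourhood of $w=0$. The Weierstrass representation, with Gauss map $g$ and height differential $dh$, reads

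$$
dP=\tfrac12\Big(\overline{g^{-1}dh}-g\,dh\Big),\qquad dx_3=\operatorname{Re}dh. \tag{1}
$$

As in [HM], a *ray in $E$* is a curve in the domain that $X$ maps diffeomorphically onto a Euclidean ray. (Remark 4 shows that a vertical ray in the image of $X$ is enough.) Writing $z=x+iy$, we parametrize the standard helicoid by

$$
H(z)=(e^{iy}\sinh x,\;y).
$$

**Theorem (Hoffman–McCuan [HM, Theorem 1]).** *Let $E$ be a complete minimal annular end that is conformally a punctured disk. Suppose that $dg/g$ and $dh$ each have a double pole at the puncture and that $dh$ has no residue. If $E$ contains a vertical ray and a horizontal ray, then a sub-end of $E$ is embedded and asymptotic to a helicoid.*

In [HM], "asymptotic" means that for each $\varepsilon>0$ some sub-end lies in the $\varepsilon$-neighbourhood of the helicoid. We prove the following stronger statement.

**Theorem 1.** *Let $E$ be a minimal annular end that is conformally a punctured disk. Suppose that $dg/g$ and $dh$ each have a double pole at the puncture, that $dh$ has no residue, and that $E$ contains a vertical ray. After a similarity of $\mathbb R^3$, possibly reversing orientation, a sub-end has a conformal parametrization $X:\{|z|\ge\rho\}\to\mathbb R^3$ with the following properties.*

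**(a)** *$X$ is a proper embedding.*

**(b)** *There is a smooth map $\psi:\{|z|\ge\rho\}\to\mathbb C$ with $|\psi(z)-z|\le\rho/|z|$ such that $X(z)$ and $H(\psi(z))$ lie on the same vertical line, at distance at most $\rho/|z|$.*

**(c)** *The image of $\psi$ contains $\{|\zeta|\ge\rho+1\}$.*

Parts (a) and (b) contain the Hoffman–McCuan theorem. Part (c) adds the reverse approximation: outside a compact set, the helicoid lies in the $\varepsilon$-neighbourhood of the end.

### Previous work

The proof in [HM] evaluates the second fundamental form along both rays to constrain the whole Laurent series of $dg/g$. It then computes the curvature of the level curves and shows that they are embedded because their total curvature is less than $\pi$. A second estimate, on tangent directions, confines the level curves to thin wedges. This separates the two halves of each low level curve and, after a division into regions, gives the asymptotics.

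Two more general results are known.

- Hauswirth, Pérez and Romon [HPR] studied embedded ends of finite type without assuming any rays. They showed that data $g=e^{iz+f(z)}$, $dh=dz$ with $f(\infty)=0$ give a properly embedded end whenever the period problem is solved. That end is $C^0$-asymptotic to a helicoid if its flux vanishes. (This summary follows the abstract of [HPR] and the account in [BB].)
- Meeks and Pérez [MP] classified the asymptotic behaviour of all complete embedded minimal annuli with compact boundary and infinite total curvature, allowing any flux. They describe such an end by two multivalued graphs outside a cylinder, together with the limits of its vertical translates. For complete embedded surfaces of finite topology, they state the asymptotics in every $C^k$ topology.

The applications in [WHW], [HW1] and [BB] quote [HM] or [HPR] for this step.

### What is new

The contribution is the proof. In suitable coordinates, (1) gives directly

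$$
P_x=\big(1+O(1/|z|)\big)\,e^{iy}\cosh x .
$$

Comparison with the single function $\sinh x/|z|$ shows that integration preserves the relative error on the whole end:

$$
P=\big(1+O(1/|z|)\big)\,e^{iy}\sinh x .
$$

Embeddedness then reduces to the monotonicity of $\operatorname{Re}(e^{-iy}P)$ in $x$. The asymptotic statement is the second formula written in polar form. This replaces the Laurent-series analysis, the curvature estimate and the wedge argument of [HM], and it needs none of the structure theory in [HPR] or [MP]. The only fact about minimal surfaces that we use is (1).

The coordinate $z=ih$, the idea of working level by level, and the observation that a small angular error gives a small distance to the helicoid all come from [HM]. The angle $\theta$ in Step 4 is the function "polar angle minus height" used by Hoffman and White [HW2].

Section 2 is the complete proof. Section 3 is not needed for it. There we show that the same method gives smooth convergence and recovers the zero-flux result of [HPR].

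## 2. Proof of Theorem 1

**Step 1. Normalization.** Since $dh$ has a double pole and no residue, it has a primitive $h$ with a simple pole and with $\operatorname{Re}h=x_3$. Hence $z=x+iy:=ih$ is a conformal coordinate on a sub-end, the puncture is $z=\infty$, and $x_3=y$. Put $G=ig$. This function has no zeros or poles near $\infty$, because the pole of $dg/g$ there is isolated. Equation (1) becomes

$$
dP=\tfrac12\big(G\,dz+d\bar z/\overline G\big). \tag{2}
$$

Along the vertical ray $dP=0$, that is,

$$
(|G|^2+1)\,dx+i\,(|G|^2-1)\,dy=0 .
$$

So on the tail of the ray, $x$ is constant and $|G|=1$. Adding a real constant to $z$, we may assume that $x=0$ there.

By hypothesis, $dG/G=(a+n/z+O(z^{-2}))\,dz$ with $a\ne0$, and $n\in\mathbb Z$ by the argument principle. Thus $G=z^ne^{az+b+F(z)}$, where $F$ is holomorphic at $\infty$ and $F(\infty)=0$. As $|y|\to\infty$ along the ray,

$$
0=\log|G(iy)|=-y\operatorname{Im}a+n\log|y|+\operatorname{Re}b+o(1).
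$$

Therefore $a$ is real, $n=0$, and $b$ is imaginary.

Replace $z$ by $az$, $G$ by $e^{-b}G$, and $X$ by the similar surface $(ae^{-b}P,\,ax_3)$. This preserves (2) and the relation $x_3=y$. Then translate horizontally so that $P=0$ on the ray. The harmonic function $P(z)+P(-\bar z)$ vanishes, together with its gradient, on a half-line of the imaginary axis. It therefore vanishes identically (Schwarz reflection). So on a neighbourhood of some $D=\{|z|\ge R\}$, with $R\ge2$, we have

$$
G=e^{z+F(z)},\qquad F(z)=O(1/|z|),\qquad P(-\bar z)=-P(z). \tag{3}
$$

**Step 2. The estimate.** By (2) and (3), $P_x=\tfrac12e^{iy}\big(e^{x+F}+e^{-x-\overline F}\big)$. Hence there is a constant $C$ such that

$$
\big|P_x-e^{iy}\cosh x\big|\le C\,\frac{\cosh x}{|z|}\qquad\text{on }D. \tag{4}
$$

By (3), $P$ vanishes wherever $x=0$. So $\lambda=P/(e^{iy}\sinh x)$ is smooth on $D$ and even in $x$. Choose $M\ge2C$ such that $|\lambda-1|\le M/R$ on the circle $|z|=R$. We claim that

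$$
P=\lambda\,e^{iy}\sinh x\quad\text{with}\quad|\lambda-1|\le \frac M{|z|}\qquad\text{on all of }D. \tag{5}
$$

By evenness and continuity, it suffices to show for $x\geq0$ that

$$
\big|P-e^{iy}\sinh x\big|\le M\,\frac{\sinh x}{|z|}. \tag{6}
$$

Inequality (6) holds on the imaginary axis and on the right half of the circle. Every point of $D$ with $x>0$ is reached from one of these by moving to the right along a horizontal segment in $D$. On that segment $|z|\ge2$, so

$$
\frac{\partial}{\partial x}\Big(M\frac{\sinh x}{|z|}\Big)
=M\frac{\cosh x}{|z|}\Big(1-\frac{x\tanh x}{|z|^2}\Big)
\ge C\frac{\cosh x}{|z|}
\ge\Big|\frac{\partial}{\partial x}\big(P-e^{iy}\sinh x\big)\Big| .
$$

Integrating along the segment proves (6), and hence (5).

From now on let $|z|\ge\rho:=\max(R,2M)$. Then $|\lambda-1|\le\frac12$ and $C/|z|\le\frac14$.

**Step 3. Embeddedness.** Let $s=\operatorname{Re}(e^{-iy}P)$. By (5), $s$ has the sign of $x$. By (4), $s_x>0$.

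Suppose $X(z)=X(z')$. Then $y=y'$, and so $s(z)=s(z')$. Hence $x$ and $x'$ have the same sign, and the horizontal segment from $z$ to $z'$ stays in $\{|z|\ge\rho\}$. Since $s$ is strictly monotone on that segment, $z=z'$.

Also $|X|\ge\max\big(|y|,\tfrac12|\sinh x|\big)$ by (5), so $X$ is proper. A proper injective immersion is an embedding, which proves (a).

**Step 4. Asymptotics.** Write $\log\lambda=\sigma+i\theta$, using the principal branch. Then $|\log\lambda|\le2|\lambda-1|\le\rho/|z|$. Define

$$
\psi(z)=\operatorname{arsinh}(e^{\sigma}\sinh x)+i(y+\theta).
$$

The identity in (5) says exactly that

$$
X(z)=H(\psi(z))-(0,\theta). \tag{7}
$$

For every real $c$, the function $t\mapsto\operatorname{arsinh}(ce^t)$ is $1$-Lipschitz. Hence $|\operatorname{Re}\psi-x|\le|\sigma|$, and so $|\psi(z)-z|\le|\log\lambda|\le\rho/|z|$. This proves (b), and with it the Hoffman–McCuan theorem.

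Finally, let $|\zeta|\ge\rho+1$. The continuous map $z\mapsto\zeta+z-\psi(z)$ sends the disk $|z-\zeta|\le1$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $\psi(z)=\zeta$. This proves (c). ∎

## 3. Complements

### Smooth convergence

**Proposition 2.** *In Theorem 1, some sub-end is a vertical graph $\zeta\mapsto H(\zeta)+(0,f(\zeta))$ over an end of the helicoid, where $f$ and each of its partial derivatives are $O(1/|\zeta|)$.*

*Proof.* Call a function *small* if it and each of its partial derivatives are $O(1/|z|)$ as $z\to\infty$.

The function $U=P-e^{iy}\sinh x$ is harmonic, and it is $O(\cosh x/|z|)$ by (5). This bound varies by a bounded factor on unit disks. By the interior estimates for harmonic functions, every derivative of $U$ is also $O(\cosh x/|z|)$.

We have $\lambda-1=e^{-iy}U/\sinh x$. For $|x|\ge1$, every derivative of $1/\sinh x$ is $O(1/\cosh x)$. For $|x|\le1$ and $|z|$ large, we write instead

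$$
\lambda-1=e^{-iy}\frac{x}{\sinh x}\int_0^1U_x(tx+iy)\,dt .
$$

These two expressions show that $\lambda-1$ is small.

With $\tau=\tanh x$, differentiating $\operatorname{arsinh}(m\sinh x)$ in $m$ gives

$$
\psi(z)-z=\int_1^{|\lambda|}\frac{\tau\,dm}{\sqrt{1+(m^2-1)\tau^2}}+i\arg\lambda .
$$

The right side is a smooth function of $(\tau,\lambda)$ on the compact set $[-1,1]\times\{|\lambda-1|\le\frac12\}$, and it vanishes when $\lambda=1$. All derivatives of $\tanh$ are bounded, so $\psi(z)-z$ is small.

In particular, the differential of $\psi(z)-z$ has norm at most $\frac12$ near $\infty$, so $\psi$ is a local diffeomorphism there. Suppose $\psi(z)=\psi(z')$ with $|z|$ large. Then $|z-z'|\le2$ by (b). The mean value inequality on the segment from $z$ to $z'$ gives $|z-z'|\le\frac12|z-z'|$, so $z=z'$.

Together with (c), this shows that $\psi$ is a diffeomorphism between neighbourhoods of $\infty$. Its inverse has bounded derivatives of every positive order. By (7), the function $f=-\theta\circ\psi^{-1}$ has the required properties. ∎

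### Ends without rays

The next statement is due to Hauswirth, Pérez and Romon [HPR]. It follows from the same comparison, with $e^x$ in place of $\sinh x$.

**Proposition 3.** *Let $X=(P,y)$ be a minimal immersion of $D=\{|z|\ge R\}$ satisfying (2) with $G=e^{z+F}$, where $F$ is holomorphic on $D\cup\{\infty\}$ and $F(\infty)=0$. Suppose that its flux vanishes. Then a sub-end is properly embedded. After a horizontal translation,*

$$
|X(z)-H(\psi(z))|=O(1/|z|)
$$

*for a continuous map $\psi(z)=z+O(1/|z|)$ whose image contains a neighbourhood of $\infty$.*

*Proof.* We may assume $R\ge2$. The real periods of the Weierstrass forms vanish because $X$ is single-valued. Their imaginary periods are the components of the flux, so they vanish too. Hence $G\,dz$ and $dz/G$ have single-valued primitives $A$ and $B$.

We have $|(A-e^z)'|\le Ce^x/|z|$ for some $C$. So $A-e^z$ has a limit as $x\to-\infty$, and the limit is independent of $y$. Choose $A$ so that this limit is $0$.

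For large $M\ge2C$, the inequality $|A-e^z|\le Me^x/|z|$ holds on the circle $|z|=R$, and both of its sides tend to $0$ as $x\to-\infty$. Since $\partial_x(e^x/|z|)\ge e^x/(2|z|)$, integrating to the right as in Step 2 proves the inequality on all of $D$. The same argument applied to $-B(-z)$ gives $B=-e^{-z}+O(e^{-x}/|z|)$ for a suitable choice of $B$. After a horizontal translation,

$$
P=\tfrac12(A+\overline B)=e^{iy}(\sinh x+\delta\cosh x),\qquad\delta=O(1/|z|).
$$

In particular, $X$ is proper.

Estimate (4) still holds. So for large $\rho$, the function $s=\operatorname{Re}(e^{-iy}P)$ satisfies $s_x>0$ outside the square $(-\rho,\rho)^2$, and it has the sign of $x$ when $|x|\ge\rho$. Each horizontal line meets the complement of the square either in the whole line or in two half-lines on which $s$ has opposite signs. Hence $X$ is injective outside the square.

Finally, since $\cosh x=\tanh x\sinh x+1/\cosh x$, we have

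$$
P=\lambda e^{iy}\sinh x+O(1/|z|),\qquad\lambda=1+\delta\tanh x .
$$

Step 4, applied with this $\lambda$, produces $\psi$. ∎

### The meaning of "contains a ray"

**Remark 4.** In Theorem 1 it is enough that the *image* of $X$ contain a vertical ray, say over $p\in\mathbb C$.

To see this, take the coordinate $z$ from the start of Step 1 on a region $|z|>R$ where $G\ne0,\infty$. The rest of the domain is compact, so the set $\{P=p\}$ in this region is uncountable and has a non-isolated point. By (2), $P_x=(|G|^2+1)/(2\overline G)\ne0$. The implicit function theorem, applied to $\operatorname{Re}P$ or $\operatorname{Im}P$, shows that near that point the set lies on an analytic arc. By analyticity, $P=p$ along the whole arc.

The computation in Step 1 shows that $x$ is constant on this arc. By analyticity in $y$, we get $P=p$ on an entire vertical half-line in the $z$-plane. That half-line is a vertical ray in $E$ in the sense of Section 1.
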